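\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Splitting trees with neutral Poissonian mutations:\\
Largest and oldest families for all mutation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a splitting tree with Malthusian parameter $\alpha>0$ and arbitrary lifetime distribution, whose individuals mutate at rate $\theta$ to types never seen before. Champagnat and Lambert found the limit laws of the largest and of the oldest families at time $t$ for fixed $\theta\ge\alpha$. We treat every mutation rate, allow it to depend on $t$, and describe sizes and ages jointly. Our starting point is that the generating functional of the whole allelic partition solves a closed system of three ordinary differential equations.

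When $\theta<\alpha$, the rescaled family sizes converge almost surely. The limit law does not depend on the lifetime distribution, it is computed by a differential system, and it is \emph{not} that of a Cox process.

For arbitrary $\theta=\theta_t$, all classes of mutant families with bounded expected cardinality are close in total variation to explicit Cox processes if and only if $\theta_t(\alpha-\theta_t)^+\to0$. We give a bound on the error which is uniform in $\theta$, and whose order is attained.

When $\theta_t\to\alpha$, at any speed and from either side, the largest family has a logistic size and an independent Gaussian age, after explicit normalization.
\end{abstract}

\section{Introduction and motivation}

A splitting tree is the genealogy of a population whose members have i.i.d.\ lifetimes and produce single offspring at a constant rate. Suppose that each individual also mutates at rate $\theta$, that each mutation creates a new type, and that types are inherited. The individuals alive at time $t$ are then divided into \emph{families} of identical type. A family has a size, and an age, which is the time since its type appeared. Mutation acts on a family as an extra death rate. Families are therefore supercritical, critical or subcritical according to whether $\theta$ is smaller than, equal to or larger than the Malthusian parameter $\alpha$.

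Champagnat and Lambert \cite{CL1,CL2} computed the expected number of families of given size and age. For fixed $\theta\ge\alpha$, they proved in \cite{CL2} that the largest sizes, and separately the greatest ages, converge to Cox processes. For $\theta<\alpha$ they obtained only the limit of expectations. They discuss a Cox limit in that case too, by analogy with Ta\"ib's work \cite{Taib} on mutations at birth, and point out that their method does not reach it. See also \cite{CLR,R} for the corresponding difficulty when mutations occur at birth.

This paper settles the case $\theta<\alpha$ and determines exactly when the Cox description is valid. We let $\theta$ depend on $t$, which gives access to the transition at $\theta=\alpha$. This transition is of interest in the recombination model that motivates \cite{CL2}, where $\theta$ is a function of a locus length chosen by the observer. We do not study the joint law of the partitions for several values of $\theta$.

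Among later works on this model, the closest are the following. Champagnat and Henry \cite{CH} use a recursive construction of the genealogy to compute all joint moments of the frequency spectrum, and the joint generating function of the population size and the ancestral family size. Our Theorem~\ref{thm:ode} is in the same spirit, but closes the equations for the entire generating functional. Duchamps and Lambert \cite{DL} study the clonal set and the mean spectrum on the boundary of an infinite tree. For percolation on random recursive trees, scaling limits of the largest clusters were obtained by Baur and Bertoin \cite{BB,BB2} and by Gu and Yuan \cite{GY}. The almost sure convergence below is the counterpart of such results for non-Markovian trees.

Three classical tools are used: the stability of linear fractional functions under Riccati equations \cite{K}, Nerman's martingale and law of large numbers \cite{N}, and the comparison of laws in a convolution algebra, as in Le Cam's treatment of Poisson approximation \cite{LC}.

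Section~\ref{sec:model} contains the model and the results. Section~\ref{sec:fixed} gives an exact formula and a total variation bound at fixed time. Section~\ref{sec:super} treats supercritical families, Section~\ref{sec:cox} the range of the Cox approximation, and Section~\ref{sec:rest} subcritical and nearly critical families. A conditional first moment is computed in the appendix. Numbered statements of \cite{CL2} refer to its arXiv version.

\section{Model, preliminary results and statement of the main results}
\label{sec:model}

\subsection{Model}

The tree starts from one newborn at time $0$. The birth rate is $b$, lifetimes are distributed as $V\in(0,\infty]$, and $N_t$ is the population size. Let $\psi(x)=x-b\,\EE(1-e^{-xV})$ for $x>0$. We assume $b\,\EE V>1$, and denote by $\alpha$ the positive root of $\psi$. The scale function $W$ has Laplace transform $1/\psi$ on $(\alpha,\infty)$, and $W(0)=1$. We set
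\[
\beta=W'/W,\qquad \lambda=\alpha-\theta,\qquad \theta>0.
\]
By \cite[Section 2.1, Lemma 3.1 and its proof]{CL2}, there is $\gamma>0$ such that
\begin{equation}\label{eq:W}
\alpha\le\beta\le b,\qquad \beta(s)=\alpha+O(e^{-\gamma s}),\qquad
W(s)=\frac{e^{\alpha s}}{\psi'(\alpha)}\big(1+O(e^{-\gamma s})\big).
\end{equation}
We write $\PP_t$ for the law conditional on $N_t>0$, and $\PP^\star$ for the law conditional on survival. The total variation distance between them tends to $0$ and does not depend on $\theta$.

Under $\PP_t$, the genealogy of the living population is a coalescent point process \cite{L10}. This means that consecutive coalescence depths are i.i.d., with $\PP(H>s)=1/W(s)$, stopped before the first value exceeding $t$. In particular $N_t$ is geometric on $\NN=\{1,2,\dots\}$ with mean $W(t)$. The largest depth is at most $s$ with probability $W(s)/W(t)$. Given that it equals $s$, the two sides are independent with law $\PP_s$. We thus have the following description.
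\begin{quote}
\emph{Branching property.} Going from depth $t$ to depth $0$, a lineage at depth $s$ splits at rate $\beta(s)$ and mutates at rate $\theta$. The subtrees stemming from the lineages at depth $s$ are independent with law $\PP_s$.
\end{quote}
The \emph{Yule tree} is the case $V=\infty$, $b=\alpha$, for which $W(s)=e^{\alpha s}$.

\subsection{Expected frequency spectrum}

Let $Z_0(t)$ be the number of carriers of the ancestral type. All other families are called \emph{mutant}. Define the point measure on $\NN\times(0,t)$
\[
\Xi_t=\sum_{\text{mutant families alive at }t}\delta_{(X,A)},
\]
where $X$ is the size and $A$ the age of the family. Let $\mu_t=\EE_t\Xi_t$, and
\begin{equation}\label{eq:Wtheta}
W_\theta(s)=e^{-\theta s}W(s)+\theta\int_0^se^{-\theta r}W(r)\,dr,\qquad
q(s)=\frac{e^{-\theta s}W(s)}{W_\theta(s)}.
\end{equation}
Thus $W_\theta'=e^{-\theta s}W'=\beta qW_\theta$. By \cite{CL1} (see \cite[Section 2.2]{CL2}), for $k\ge1$ and $s<t$,
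\begin{equation}\label{eq:mean}
\PP_s(Z_0(s)=k)=\frac{q(s)}{W_\theta(s)}\Big(1-\frac1{W_\theta(s)}\Big)^{k-1},\qquad
\mu_t(\{k\}\times ds)=\theta\,\frac{W(t)}{W(s)}\,\PP_s(Z_0(s)=k)\,ds.
\end{equation}
The descendants of a newborn which carry its type at birth form the \emph{clonal tree}. It is a splitting tree with scale function $W_\theta$, whose lifetime $V_\theta$ is the minimum of $V$ and an independent exponential variable of rate $\theta$. If $\lambda>0$, its Malthusian parameter is $\lambda$, and
\begin{equation}\label{eq:Wsuper}
W_\theta(t)\sim\frac{\alpha\,e^{\lambda t}}{\lambda\psi'(\alpha)}.
\end{equation}

\subsection{Statement of results}

For a finite point measure $\xi$, let $\Pi_f(\xi)$ be the product of the values of $f$ at its points. We denote by $\Cox(\nu)$ the mixed Poisson measure with intensity $\cE\nu$, where $\cE$ is exponential with mean $1$. Its generating functional is $1/(1+\int(1-f)\,d\nu)$. Derivatives of absolutely continuous functions are understood almost everywhere.

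\subsubsection{Arbitrary mutation rates}

The first result determines the law of the allelic partition, with ages, at any fixed time.

\begin{thm}\label{thm:ode}
Let $f:\NN\times[0,\infty)\to[0,1]$ be Borel, and for $w\ge1$ let
\[
\phi(s,w)=\sum_{k\ge1}\big(1-f(k,s)\big)\frac1w\Big(1-\frac1w\Big)^{k-1}.
\]
The system
\begin{equation}\label{eq:ode}
y'=-\beta y(1-y)-\theta P\phi(s,w),\qquad P'=P\big(\beta(2y-P-1)-\theta\big),\qquad w'=\beta Pw,
\end{equation}
with $y(0)=P(0)=w(0)=1$, has a unique solution. It satisfies $0<P\le y\le1$ and
\[
\EE_t\Pi_f(\Xi_t)=y(t),\qquad
\EE_t\big[\Pi_f(\Xi_t);\,Z_0(t)=k\big]=\frac{P(t)}{w(t)}\Big(1-\frac1{w(t)}\Big)^{k-1}\quad(k\ge1).
\]
\end{thm}

For a Borel set $\cA$ of sizes and ages, let $\Delta_t(\cA)$ be the total variation distance between the law of $\Xi_t|_\cA$ under $\PP_t$ and that of $\Cox(\mu_t|_\cA)$. Put
\[
\eps=\eps(\theta,t)=\theta(\alpha-\theta)^++1/t.
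\]

\begin{thm}\label{thm:cox}
\begin{description}
\item[\textmd{(i)}] There is a constant $C$, depending only on $b$ and the law of $V$, such that for all $\theta>0$, $t\ge1$ and $\cA$,
\[
\Delta_t(\cA)\le C\,m\,\big(m+\log(2+1/\eps)\big)\,\eps,\qquad\text{where } m=\mu_t(\cA).
\]
For small $\theta$ and $t\ge1/\theta$, the order $\eps\log(1/\eps)$ is attained by a set with $m\asymp1$.
\item[\textmd{(ii)}] Let $\theta=\theta_t$. Then $\Delta_t(\cA_t)\to0$ for every family $(\cA_t)$ with $\mu_t(\cA_t)$ bounded if and only if $\theta_t(\alpha-\theta_t)^+\to0$.
\item[\textmd{(iii)}] In that case the mixture coefficient is the rescaled population size. More precisely, if $h\ge0$, $0\le f_t\le1$ and $\mu_t(f_t\ne1)$ is bounded, then
\[
\EE_t\big[e^{-hN_t/W(t)}\,\Pi_{f_t}(\Xi_t)\big]-\frac1{1+h+\int(1-f_t)\,d\mu_t}\longrightarrow0.
\]
\end{description}
\end{thm}

The condition in (ii) includes $\theta_t\to0$, $\theta_t\to\infty$, and $\theta_t\to\alpha$ from either side. Under it, any question on extreme mutant families reduces to the explicit measure \eqref{eq:mean}. If it fails, then $\theta_t$ converges along a subsequence to a point of $(0,\alpha)$, and the next theorem applies. Together, the two results cover every choice of $\theta_t$.

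\subsubsection{Supercritical clonal families}

Number the types $0,1,2,\dots$ in order of appearance. Let $\tau_i$ be the time at which type $i$ appears, and $X_i(t)$ its number of carriers at time $t$.

\begin{thm}\label{thm:super}
Assume $0<\theta<\alpha$. The following hold under $\PP^\star$.
\begin{description}
\item[\textmd{(i)}] The sequence $(X_i(t)/W_\theta(t))_{i\ge0}$ converges a.s.\ in $\ell^p$, for every $p>\alpha/\lambda$, to a sequence $(\zeta_i)$. One has $\zeta_i>0$ exactly when type $i$ is never lost. The positive $\zeta_i$ are distinct and infinite in number. In particular, for each $n$, the types of the $n$ largest and of the $n$ oldest families eventually stop changing.
\item[\textmd{(ii)}] The law of $\cZ=\sum_{i:\zeta_i>0}\delta_{(\zeta_i,\tau_i)}$ depends only on $\alpha$ and $\theta$, and is characterized as follows. Let $F:[0,\infty)^2\to[0,1]$ be continuous, with $F(x,v)=1$ for $v\ge u$. Let $\Phi(v,\omega)=\int_0^\infty(1-F(\omega x,v))e^{-x}dx$, and solve on $[0,u]$
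\begin{equation}\label{eq:limode}
\frac{dy}{dv}=\alpha y(1-y)+\theta P\Phi(v,\omega),\qquad
\frac{dP}{dv}=P\big(\theta+\alpha(1+P-2y)\big),\qquad
\frac{d\omega}{dv}=-\alpha P\omega,
\end{equation}
with $(y,P,\omega)(u)=(1,\lambda/\alpha,e^{-\lambda u})$. Then
\begin{equation}\label{eq:limgen}
\EE^\star\Pi_F(\cZ)=y(0)-P(0)\,\Phi(0,\omega(0)).
\end{equation}
If $G_u(x)$ denotes the right-hand side for $\Phi(v,\omega)=e^{-x/\omega}$, with $x>0$, then
\begin{equation}\label{eq:max}
0\le G_u(x)-\PP^\star\big(\max_i\zeta_i\le x\big)\le\frac{\theta\lambda}{\alpha}\int_u^\infty\exp\big(\alpha v-xe^{\lambda v}\big)\,dv.
\end{equation}
\item[\textmd{(iii)}] If the mutation rate is $\theta_t\to\theta$, the point measure of the pairs $(X/W_{\theta_t}(t),\,t-A)$, over all living families, converges in distribution to $\cZ$. This holds for the weak topology after restriction to $[0,\infty)\times[0,u]$ or to $[x,\infty)\times[0,\infty)$, for any $u,x>0$.
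\item[\textmd{(iv)}] The measure $\sum_{i:\zeta_i>0}\delta_{\zeta_i}$ is not a Cox process, for any directing random measure.
\end{description}
\end{thm}

\subsubsection{Subcritical clonal families}

For point measures on $\RR\times E$, the symbol $\Rightarrow$ means convergence in $\PP^\star$-distribution, for the weak topology, of the restrictions to $[x,\infty)\times E$ for all $x\notin\ZZ$. Sums run over all living families.

For $\theta>\alpha$, let $\varphi=1-\psi(\theta)/\theta$. By \cite[Lemma 3.2]{CL2},
\begin{equation}\label{eq:rho}
1-1/W_\theta(s)=\varphi\,(1-\rho(s)),\qquad \rho(s)\sim B_\theta e^{-(\theta-\alpha)s},
\end{equation}
where $\rho$ is positive and nonincreasing and $B_\theta>0$ is explicit. For large $n$, let $t_n$ be the large solution of $\alpha t-\frac{\theta}{\theta-\alpha}\log t=n|\log\varphi|$. By \cite[Proposition 3.5]{CL2}, there is an explicit $C_\theta>0$ such that
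\begin{equation}\label{eq:submean}
\mu_{t_n}\big([n+j,\infty)\times(0,t_n)\big)\longrightarrow C_\theta\,\varphi^{j-1}\qquad(j\in\ZZ).
\end{equation}
The first marginals in the next statement are those found in \cite{CL2} for fixed $\theta$. The joint laws are new.

\begin{thm}\label{thm:sub}
\begin{description}
\item[\textmd{(i)}] Fix $\theta>\alpha$, and let $\Gamma$ be the Gamma law with shape $\theta/(\theta-\alpha)$ and scale $1$. At the times $t_n$,
\[
\sum\delta_{(X-n,\;nB_\theta e^{-(\theta-\alpha)A})}\Rightarrow
\Cox\Big(C_\theta(1-\varphi)\sum_{j\in\ZZ}\varphi^{j-1}\delta_j\otimes\Gamma\Big).
\]
\item[\textmd{(ii)}] Let $\theta_t\to\theta\in[\alpha,\infty)$, and define $r_t\in(0,t)$ by $W(t)e^{-\theta_tr_t}=W_{\theta_t}(r_t)$. Then
\[
\sum\delta_{(\theta_t(A-r_t),\;X/W_{\theta_t}(r_t))}\Rightarrow\Cox(e^{-x}dx\otimes\mathcal L).
\]
If $\theta>\alpha$, $\mathcal L$ is the law of a geometric variable of mean $\theta/\psi(\theta)$, divided by its mean. If $\theta=\alpha$, it is the exponential law of mean $1$.
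\end{description}
\end{thm}

For $\theta_t\equiv\alpha$, one has $r_t=t-\alpha^{-1}\log(\alpha t)+o(1)$ and $W_\alpha(r_t)\sim\alpha t/\psi'(\alpha)$. The oldest critical families therefore have sizes of order $t$. This corrects the second assertion of \cite[Proposition 3.6]{CL2}, according to which these sizes are tight.

\subsubsection{Critical and nearly critical clonal families}

Let $\theta=\theta_t\to\alpha$, so that $\lambda=\lambda_t\to0$. Let $s_t$ be the unique solution of
\[
s+g(s)=t,\qquad\text{where } g(s)=\int_0^se^{-\lambda v}dv,
\]
and put
\[
d_t=t-s_t,\qquad \sigma_t^2=\frac{\tanh(\lambda s_t/2)}{\alpha\lambda},\qquad
\ell_t=-\log\Big(1-\frac1{W_\theta(s_t)}\Big),\qquad
c_t=\alpha d_t+\log\frac{\sqrt{2\pi}\,\sigma_t}{d_t}.
\]
Expressions at $\lambda=0$ are defined by continuity.

\begin{thm}\label{thm:crit}
For any $\theta_t\to\alpha$,
\[
\sum\delta_{(\ell_tX-c_t,\;(A-s_t)/\sigma_t)}\Rightarrow\Cox\big(e^{-x}dx\otimes\mathcal N(0,1)\big).
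\]
In particular, the size $X^{(1)}_t$ of the largest family satisfies $\PP^\star(\ell_tX^{(1)}_t-c_t\le x)\to1/(1+e^{-x})$, and
\[
X^{(1)}_t\sim\frac{\alpha^2}{\psi'(\alpha)}\,d_t^2\,e^{\lambda s_t}\qquad\text{in probability.}
\]
\end{thm}

The critical window is thus $|\alpha-\theta|\asymp1/t$. Solving for $s_t$ gives the following equivalents, where $z$ solves $z+1-e^{-z}=\varrho$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
limit of $\lambda t$ & age $s_t$ & $\psi'(\alpha)X^{(1)}_t/\alpha^2$\\\hline
$-\infty$ & $\log(|\lambda|t)/|\lambda|$ & $t/|\lambda|$\\
$0$ & $t/2$ & $t^2/4$\\
$\varrho\in\RR\setminus\{0\}$ & $zt/\varrho$ & $\big(2t\sinh(z/2)/\varrho\big)^2$\\
$+\infty$ & $t-(1+o(1))/\lambda$ & $e^{\lambda t-1}/\lambda^2$
\end{tabular}
\end{center}

\section{The allelic partition at a fixed time}
\label{sec:fixed}

\subsection{Preliminary results on scale functions}

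Constants $C,c>0$ may change from line to line. Write $Y_s=(Z_0(s)-1)/W_\theta(s)$.

\begin{lem}\label{lem:scale}
Uniformly in $\theta>0$:
\begin{description}
\item[\textmd{(a)}] $e^{\alpha v}\le W(s)/W(s-v)\le Ce^{\alpha v}$ for $0\le v\le s$;
\item[\textmd{(b)}] $\theta q(s)\le C\eps(\theta,s)$ and $\int_0^t\theta q(s)\,ds\le1+bt$;
\item[\textmd{(c)}] if $\lambda>0$, then $q\ge\lambda/\alpha$ and $W_\theta(s)/W_\theta(s-v)\ge e^{\lambda v}$;
\item[\textmd{(d)}] under $\PP_s(\,\cdot\mid Z_0(s)>0)$, the variable $Y_s$ is stochastically smaller than $\cE$.
\end{description}
\end{lem}

\paragraph{Proof.}
Point (a) follows from \eqref{eq:W}. By \eqref{eq:Wtheta},
\[
\frac1{q(s)}=1+\theta\int_0^se^{\theta v}\frac{W(s-v)}{W(s)}\,dv.
\]
For $\lambda>0$ this is at most $1+\theta/\lambda=\alpha/\lambda$. Hence $W_\theta'/W_\theta=\beta q\ge\lambda$, which proves (c).

The same identity gives $\theta q(s)\le C/\int_0^se^{-\lambda v}dv\le C(\lambda^++1/s)$. This is the first bound in (b) when $\theta\ge\alpha/2$. When $\theta<\alpha/2$, use $\theta q\le\theta\le2\theta\lambda/\alpha$. The second bound follows from $q'=q(\beta(1-q)-\theta)$, which implies $\theta q\le b-q'$. Finally, (d) is the inequality $(1-1/w)^{\lceil xw\rceil}\le e^{-x}$.\hfill$\Box$

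\subsection{The generating functional}

\paragraph{Proof of Theorem~\ref{thm:ode}.}
Set $f(0,s)=1$ and, for $z\in[0,1]$,
\[
U(s,z)=\EE_s\big[z^{Z_0(s)}\Pi_f(\Xi_s)\big],\qquad G(s)=\EE_s\big[f(Z_0(s),s)\Pi_f(\Xi_s)\big].
\]
Condition on the first event on the root lineage. A split at depth $s$ contributes $U(s,z)^2$. A mutation at depth $s$ removes the ancestral type, and turns the ancestral family of the subtree into a mutant family of age $s$. It therefore contributes $G(s)$. Hence
\[
U(t,z)=z\,e^{-\int_0^t(\beta+\theta)}+\int_0^te^{-\int_s^t(\beta+\theta)}\big(\beta(s)U(s,z)^2+\theta G(s)\big)\,ds,
\]
that is,
\begin{equation}\label{eq:ric}
\partial_sU=\beta(U^2-U)+\theta(G-U),\qquad U(0,z)=z.
\end{equation}
The coefficient $G$ is unknown, but it does not depend on $z$. Let $U_0(s)=U(s,0)$, and define $U_1$ and $U_2$ by
\[
U_1'=\big(\beta(2U_0-1)-\theta\big)U_1,\quad U_1(0)=1,\qquad U_2'=\beta U_1,\quad U_2(0)=0.
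\]
Direct substitution shows that $U_0+U_1z/(1-U_2z)$ solves \eqref{eq:ric} on $[0,t]$, provided $zU_2(t)<1$. By uniqueness it equals $U$ for small $z$. Comparing coefficients,
\[
\EE_s\big[\Pi_f(\Xi_s);Z_0(s)=k\big]=U_1(s)U_2(s)^{k-1}\qquad(k\ge1).
\]
These numbers are summable and $U_1>0$, so $U_2<1$.

Put $w=1/(1-U_2)$, $P=U_1w$ and $y=U_0+P=U(\cdot,1)$. Then $G=y-P\phi(s,w)$. The first equation of \eqref{eq:ode} is \eqref{eq:ric} at $z=1$, and the other two follow from the equations for $U_1$ and $U_2$. For uniqueness, note that any solution has $P>0$, hence $w\ge1$, and that $|\partial_w\phi|\le2/w$. The right-hand side is thus locally Lipschitz.\hfill$\Box$
\bigskip

For $f\equiv1$, the solution is $(1,q,W_\theta)$, in agreement with \eqref{eq:mean}.

\subsection{A bound in total variation}

Fix a Borel set $\cA\subset\NN\times(0,\infty)$, and write
\[
\xi_s=\Xi_s(\cA),\qquad m(s)=\EE_s\xi_s,\qquad I_s=\one_\cA(Z_0(s),s),\qquad a(s)=\EE_sI_s.
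\]
By \eqref{eq:mean}, $m(s)/W(s)=\int_0^s\theta a(r)W(r)^{-1}dr$, which is nondecreasing.

\begin{lem}\label{lem:tech}
For all $s>0$ and $k\ge1$,
\[
\EE_s[\xi_s\mid Z_0(s)=k]\le2\Big(1+\frac{k-1}{W_\theta(s)}\Big)\int_0^s\beta(r)m(r)\,dr
\le2\Big(1+\frac{k-1}{W_\theta(s)}\Big)m(s).
\]
\end{lem}
The proof is deferred to the appendix.

\begin{prop}\label{prop:tv}
For all $\theta,t>0$,
\[
\Delta_t(\cA)\le4\mu_t(\cA)\int_\cA\frac{W(s)}{W(t)}\Big(2+\frac{k-1}{W_\theta(s)}\Big)\mu_t(dk,ds)
=4\mu_t(\cA)\int_0^t\theta\,\EE_s\big[(2+Y_s)I_s\big]\,ds.
\]
\end{prop}

\paragraph{Proof.}
We work with finite signed measures on the space of finite point measures. They form an algebra under the convolution $*$ induced by addition. Its unit $\mathbf e$ is the Dirac mass at the null measure, and the total variation norm $\|\cdot\|$ is submultiplicative. The transform $\widehat Q(f)=\int\Pi_f\,dQ$ is multiplicative and determines $Q$.

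Let $Q_s$ be the law of $\Xi_s|_\cA$ under $\PP_s$, and let $K_s$ be the law of $\Cox(\mu_s|_\cA)$. Define
\[
R_s=\mathrm{Law}\big(\Xi_s|_\cA+I_s\delta_{(Z_0(s),s)}\big)-Q_s,\qquad
S_s=\mathrm{Law}\big(I_s\delta_{(Z_0(s),s)}\big)-\mathbf e.
\]
Equation \eqref{eq:ric} at $z=1$, applied to $f$ equal to $1$ outside $\cA$, reads
\[
\widehat Q'=\beta(\widehat Q^2-\widehat Q)+\theta\widehat R.
\]
On the other hand, $\widehat K=1/(1+L)$, where $L(s)=\int_\cA(1-f)\,d\mu_s$ satisfies $L'=\beta L-\theta\widehat S$. Therefore
\[
\widehat K'=\beta(\widehat K^2-\widehat K)+\theta\widehat K^2\widehat S.
\]
Subtract these equations and use the injectivity of the transform. The difference $D_s=Q_s-K_s$ then satisfies, setwise,
\[
W(t)D_t=\int_0^t\Big[\beta(s)W(s)\,(Q_s+K_s)*D_s+\theta W(s)\big(R_s-K_s*K_s*S_s\big)\Big]ds.
\]
In particular $s\mapsto\|D_s\|$ is continuous.

The outcomes with $I_s=0$ or $\xi_s=0$ contribute nothing to $R_s-S_s$, so $\|R_s-S_s\|\le4\EE_s[I_s\xi_s]$. Also $\|K_s*K_s-\mathbf e\|\le4m(s)$ and $\|S_s\|=2a(s)$. By Lemma~\ref{lem:tech},
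\[
\|R_s-K_s*K_s*S_s\|\le4\EE_s[I_s\xi_s]+8m(s)a(s)\le8m(s)\,\EE_s[(2+Y_s)I_s].
\]
Now $\|Q_s+K_s\|=2$ and $\exp\int_s^t2\beta=(W(t)/W(s))^2$. Gronwall's lemma, applied to $W(s)\|D_s\|$, gives
\[
\|D_t\|\le8\int_0^t\theta\,\frac{W(t)}{W(s)}\,m(s)\,\EE_s[(2+Y_s)I_s]\,ds.
\]
We conclude using $W(t)m(s)/W(s)\le m(t)$ and $\Delta_t(\cA)=\|D_t\|/2$.\hfill$\Box$

\section{Large or old families: supercritical clonal families}
\label{sec:super}

This section proves Theorem~\ref{thm:super}, so $\lambda>0$ throughout.

\subsection{Almost sure convergence}

Let $N^\theta_t$ be the size of the clonal tree. Nerman's law of large numbers \cite[Theorem 5.4]{N}, applied to this supercritical splitting tree, shows that $N_t^\theta/W_\theta(t)$ converges a.s. Conditional on survival of the clonal tree, the limit is exponential with mean $1$ (see also \cite{L10,CH}). To control all families at once, we need a maximal inequality.

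\begin{lem}\label{lem:max}
The variable $S=\sup_{t\ge0}e^{-\lambda t}N_t^\theta$ has finite moments of all orders.
\end{lem}

\paragraph{Proof.}
Let $0=T_1<T_2<\cdots$ be the birth times in the clonal tree, with $T_n=\infty$ if there are fewer than $n$ births. The lifetimes can be assigned in order of birth from an i.i.d.\ sequence $(V_n)$ distributed as $V_\theta$, each being revealed at birth. Put
\[
M_t=\frac b\lambda\sum_{n:T_n\le t}\big(e^{-\lambda t}-e^{-\lambda(T_n+V_n)}\big)^+.
\]
Between births, $M$ decreases at speed $be^{-\lambda t}N_t^\theta$. Births occur at rate $bN_t^\theta$, and the mean jump is $e^{-\lambda t}$, because $b\,\EE(1-e^{-\lambda V_\theta})=\lambda$. So $M$ is a martingale.

Moreover $M_t\le(b/\lambda)e^{-\lambda t}N_t^\theta$, and $N^\theta_t$ is geometric with mean $W_\theta(t)$ when it is nonzero. By \eqref{eq:Wsuper} and Doob's inequality, $\sup_tM_t$ has all moments.

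Choose $L>0$ with $\PP(V_\theta>2L)>0$. By Hoeffding's inequality, there are $c>0$ and a random $n_0$ with exponential tails such that the following holds: for every $n>n_0$, at least $cn$ indices $i\in[ne^{-\lambda L},n]$ have $V_i>2L$.

Call $n$ a record if $ie^{-\lambda T_i}\le ne^{-\lambda T_n}$ for all $i\le n$. If $n>n_0$ is a record, then $T_i\ge T_n-L$ for all $i\in[ne^{-\lambda L},n]$. So at least $cn$ individuals alive at $T_n$ are still alive at $T_n+L$. It follows that $M_{T_n}\ge c'ne^{-\lambda T_n}$ for a constant $c'>0$. Hence
\[
S\le\sup_nne^{-\lambda T_n}\le n_0+\sup_tM_t/c',
\]
which proves the lemma.\hfill$\Box$
\bigskip

The founder of type $i$ carries this type for a finite time. During that time it has finitely many daughters, which start independent clonal trees. Thus $X_i(t)/W_\theta(t)$ converges a.s.\ to some $\zeta_i$, and $\zeta_i>0$ exactly when the type survives.

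Making the founder immortal and immune to mutation can only enlarge its family. So, conditional on the past at $\tau_i$, the variable $\sup_te^{-\lambda(t-\tau_i)}X_i(t)$ is stochastically smaller than
\[
S^*=1+\sum_je^{-\lambda E_j}S_j.
\]
Here $(E_j)$ is a Poisson process of rate $b$, and the $S_j$ are independent copies of $S$. By Lemma~\ref{lem:max}, all cumulants of $S^*$ are finite. Mutations occur at rate $\theta N_v$, and $\EE N_v\le W(v)$. Therefore, for $p>\alpha/\lambda$,
\[
\EE\sum_i\sup_t\big(e^{-\lambda t}X_i(t)\big)^p\le\EE\big[(S^*)^p\big]\Big(1+\theta\int_0^\infty e^{-p\lambda v}W(v)\,dv\Big)<\infty.
\]
Dominated convergence for series gives the a.s.\ convergence in $\ell^p$. The remaining assertions of (i) are proved in the next subsection.

\subsection{Identification of the limit}

Let $\theta_t\to\theta\in(0,\alpha)$. Take $F$ as in (ii), or $F=1-\one_{(x,\infty)\times[0,u)}$ with $x\ge0$. In the second case $\Phi(v,\omega)=e^{-x/\omega}$ for $v<u$. Apply Theorem~\ref{thm:ode} with $f(k,s)=F(k/W_{\theta_t}(t),t-s)$ for $s\le t$. For $v\in[0,u]$, set
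\[
(y_t,P_t,\omega_t)(v)=\big(y(t-v),\,P(t-v),\,w(t-v)/W_{\theta_t}(t)\big).
\]
Since $f=1$ for $s\le t-u$, the value at $v=u$ is
\[
\big(1,\;q(t-u),\;W_{\theta_t}(t-u)/W_{\theta_t}(t)\big)\longrightarrow(1,\lambda/\alpha,e^{-\lambda u}).
\]
Here we used \eqref{eq:Wsuper}, which by \eqref{eq:W} is locally uniform in $\theta\in(0,\alpha)$.

Because $0\le P\le y\le1$ and $0\le w'/w\le b$, these functions are equi-Lipschitz and remain in a compact subset of $[0,1]^2\times(0,\infty)$. We have $\beta(t-v)\to\alpha$. Also, rescaled geometric laws converge to the exponential law, so
\[
\phi\big(t-v,W_{\theta_t}(t)\,\omega_t\big)\to\Phi(v,\omega)\qquad\text{whenever }\omega_t\to\omega>0.
\]
Every subsequential limit therefore solves \eqref{eq:limode}. That system has only one solution, because $\Phi$ is locally Lipschitz in $\omega>0$, uniformly in $v$. We obtain
\begin{equation}\label{eq:conv}
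\EE_t\Pi_f(\Xi_t)\to y(0),\qquad
\EE_t\big[f(Z_0(t),t)\,\Pi_f(\Xi_t)\big]\to y(0)-P(0)\Phi(0,\omega(0)),
\end{equation}
where the right-hand sides refer to the solution of \eqref{eq:limode}.

Now take $\theta_t\equiv\theta$. Only finitely many types appear before time $u$, so the a.s.\ convergence and \eqref{eq:conv} give \eqref{eq:limgen} for continuous $F$. These functions determine the law of $\cZ$, and \eqref{eq:limode} involves only $\alpha$ and $\theta$. Hence \emph{$\cZ$ has the same law as for the Yule tree of rate $\alpha$.}

In the Yule tree, mutations occur at mean rate $\theta e^{\alpha v}$, and each starts a copy of the whole process. The mean measure of $\cZ$ is therefore
\begin{equation}\label{eq:meanZ}
\frac\lambda\alpha\,e^{\alpha v}\big(\theta\,dv+\delta_0(dv)\big)\;e^{\lambda v}\exp(-xe^{\lambda v})\,dx.
\end{equation}
It does not charge the discontinuities of $1-\one_{(x,\infty)\times[0,u)}$ when $x,u>0$. So \eqref{eq:limgen} holds for that function too, and \eqref{eq:max} follows from \eqref{eq:meanZ} by Markov's inequality. This proves (ii).

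We can now finish (i), working in the Yule tree. The next mutation of each of the $N_n$ individuals alive at time $n$ creates a surviving type with probability $\lambda/\alpha$, independently of the others. As $N_n\to\infty$, infinitely many $\zeta_i$ are positive. For $i<j$, the variable $e^{\lambda\tau_j}\zeta_j$ is independent of $(\zeta_i,\tau_j)$ and has no atom in $(0,\infty)$. So the positive $\zeta_i$ are distinct. Both properties depend only on the law of $\cZ$, and hence hold for every splitting tree. The last assertion of (i) follows.

For (iii), the convergence on $[0,\infty)\times[0,u]$ follows from \eqref{eq:conv} and \eqref{eq:limgen}. By \eqref{eq:mean} and Lemma~\ref{lem:scale}, for large $t$ the expected number of families of size at least $xW_{\theta_t}(t)$ that appear after time $u$ is at most
\[
C\int_u^\infty\exp\big(\alpha v-\tfrac x2e^{\lambda v/2}\big)\,dv.
\]
This tends to $0$ as $u\to\infty$, which gives the convergence on $[x,\infty)\times[0,\infty)$.

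\subsection{The limit is not a Cox process}

Let $L(x)=\#\{i:\zeta_i>x\}$. By \eqref{eq:meanZ}, its mean is finite and at least $(\lambda/\alpha)e^{-x}$. For a Cox process, Jensen's inequality would give $\PP(L(x)=0)\ge e^{-\EE L(x)}$. For large $x$ we would then have
\[
\EE(L(x)-1)^+=\EE L(x)-1+\PP(L(x)=0)\ge c\,e^{-2x}.
\]
We show that, on the contrary,
\begin{equation}\label{eq:repulsion}
\EE(L(x)-1)^+=O(e^{-2x}/x)\qquad(x\to\infty).
\end{equation}

We may work in the Yule tree. Fix $t$ and let $\cA=\{(k,s):k-1\ge xW_\theta(t)\}$. By Lemma~\ref{lem:scale}(c), the event $I_{t-v}=1$ implies $Y_{t-v}\ge x+x\lambda v$. Lemma~\ref{lem:scale}(d) then gives, for $x>\alpha/\lambda$,
\[
\EE_{t-v}\big[(2+Y_{t-v})I_{t-v}\big]\le(3+x+x\lambda v)\,e^{-x-x\lambda v},\qquad
m(t-v)\le\frac{\theta\,e^{-x-x\lambda v}}{x\lambda-\alpha}.
\]
The following estimates are uniform in $t$. Proposition~\ref{prop:tv} gives $\Delta_t(\cA)=O(e^{-2x}/x)$, so
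\[
\EE_t(\xi_t-1)^+=m(t)-\PP_t(\xi_t\ge1)\le m(t)-\frac{m(t)}{1+m(t)}+\Delta_t(\cA)=O(e^{-2x}/x).
\]
The first inequality of Lemma~\ref{lem:tech} gives
\[
\EE_t[I_t\xi_t]\le2(2+x)e^{-x}\int_0^t\alpha\,m(t-v)\,dv=O(e^{-2x}/x).
\]
Finally, $(\xi_t+I_t-1)^+\le(\xi_t-1)^++I_t\xi_t$, and $L(x)\le\liminf_t(\xi_t+I_t)$ a.s. Fatou's lemma yields \eqref{eq:repulsion}. This proves (iv) and completes the proof of Theorem~\ref{thm:super}.\hfill$\Box$

\section{Large or old families: range of the Cox approximation}
\label{sec:cox}

This section proves Theorem~\ref{thm:cox}.

\subsection{The uniform bound}

Let $R(k,s)$ be the integrand against $\mu_t$ in Proposition~\ref{prop:tv}. Then
\[
\int_\cA R\,d\mu_t\le\eps m+\int(R-\eps)^+d\mu_t.
\]
We use Lemma~\ref{lem:scale}(a) and (d), together with the bound $\EE(\cE-x)^+\le e^{-x}$, valid for all real $x$. This gives
\[
\int(R-\eps)^+d\mu_t\le\int_0^t\theta q(s)\,\EE\Big(2+\cE-\eps\frac{W(t)}{W(s)}\Big)^+ds
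\le e^2\int_0^t\theta q(s)\exp\big(-\eps e^{\alpha(t-s)}\big)\,ds.
\]
On $[t/2,t]$ we have $\theta q\le C\eps$. This interval contributes at most
\[
C\eps\int_0^\infty\exp(-\eps e^{\alpha v})\,dv\le C\eps\log(2+1/\eps).
\]
The interval $[0,t/2]$ contributes at most $e^2(1+bt)\exp(-e^{\alpha t/2}/t)\le C/t\le C\eps$. This proves the bound in (i), and the sufficiency in (ii).

\subsection{Sharpness}

\paragraph{The rate.}
Let $\theta$ be small, $t\ge1/\theta$ and $u=\alpha^{-1}\log(1/\theta)$. Take $\cA=\NN\times(t-u,t)$. Then $\eps\asymp\theta$. Since $1-q\le\theta/\alpha$, we also have $m(t)\asymp1$.

Apply Theorem~\ref{thm:ode} with $f=1-\one_\cA$, and put $H=1/y-1$. Both $H$ and $m$ vanish at $t-u$, and on $(t-u,t)$
\[
H'=\beta H+\theta P/y^2,\qquad m'=\beta m+\theta q.
\]
From $P\le y$ we get $H'\le(\beta+\theta)H+\theta$, so $H\le C$ on this interval. Next,
\[
P(s)=\PP_s(\xi_s=0,\,Z_0(s)>0)\ge y(s)-(1-q(s)).
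\]
For small $\theta$ this implies
\[
P/y^2-q\ge H-(1-q)(2H+H^2)\ge H/2.
\]
Thus $((H-m)/W)'\ge\theta H/(2W)$. In particular $H\ge m$, and
\[
H(t)-m(t)\ge\frac\theta2\int_{t-u}^t\frac{W(t)}{W(s)}\,m(s)\,ds\ge c\,\theta(u-1).
\]
The last step uses $W(t)m(s)/W(s)\ge e^{-\alpha}/2$ for $s\ge t-u+1$. Comparing the probabilities of having no point, we conclude that
\[
\Delta_t(\cA)\ge\frac1{1+m(t)}-\frac1{1+H(t)}\ge c\,\theta\log(1/\theta).
\]

\paragraph{Necessity in (ii).}
If the condition fails, then $\theta_t\to\theta\in(0,\alpha)$ along a subsequence. Take $\cA_t=\NN\times(t-u,t)$ with $u$ fixed. Along the subsequence,
\[
\mu_t(\cA_t)\to m_u=\theta\lambda(e^{\alpha u}-1)/\alpha^2.
\]
By \eqref{eq:conv}, the probability $\PP_t(\Xi_t(\cA_t)=0)$ converges to the value $y(0)$ given by \eqref{eq:limode} with $\Phi=1$. This system is autonomous. At $v=u$ it gives $y'=\theta\lambda/\alpha$, $P'=0$ and $y''=-\theta\lambda$. Hence, as $u\to0$,
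\[
y(0)=1-\frac{\theta\lambda}{\alpha}u-\frac{\theta\lambda}2u^2+O(u^3)=1-m_u+O(u^3).
\]
But $1/(1+m_u)=1-m_u+m_u^2+O(u^3)$, and $m_u\asymp u$. So $\Delta_t(\cA_t)$ does not tend to $0$ when $u$ is small.

\subsection{The mixture coefficient}

As in \cite{CL2}, we cut the tree at an intermediate depth. Fix $L>0$, and let $r=t-L$ and $\eta=W(r)/W(t)$, so that $\eta\to e^{-\alpha L}$. The number $n$ of lineages at depth $r$ is geometric with mean $1/\eta$. Their subtrees are i.i.d.\ with law $\PP_r$. Consequently
\[
\EE_t\big(N_t/W(t)-\eta n\big)^2\le\eta.
\]
By Lemma~\ref{lem:scale}(b), the expected number of mutant families older than $r$ tends to $0$. The younger ones are the mutant families of the $n$ subtrees.

Write $J_t=\int(1-f_t)\,d\mu_t$, which is bounded. We have $\mu_r=\eta\mu_t$ on ages below $r$. So part (i), applied at time $r$, gives $\EE_r\Pi_{f_t}(\Xi_r)=1/(1+\eta J_t)+o(1)$. The expectation in (iii) therefore differs by at most $h\sqrt\eta+o(1)$ from
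\[
\EE_t\Big[\Big(\frac{e^{-h\eta}}{1+\eta J_t}\Big)^n\Big]=\frac{\eta}{e^{h\eta}(1+\eta J_t)-1+\eta}=\frac1{1+h+J_t}+O(\eta).
\]
Letting $t\to\infty$ and then $L\to\infty$ proves (iii).\hfill$\Box$

\section{Large or old families: convergence in distribution for subcritical and nearly critical clonal families}
\label{sec:rest}

In this section $\liminf\theta_t\ge\alpha$, so $\eps\to0$. The ancestral family is alive with probability $q(t)\to0$, by Lemma~\ref{lem:scale}(b), and can be ignored. By Theorem~\ref{thm:cox}, it is then enough to prove that the rescaled versions of $\mu_t$, restricted to $[x,\infty)\times E$, converge weakly to the announced intensities. We drop the index of $\theta_t$.

\subsection{Subcritical families and old haplotypes}

\paragraph{Proof of Theorem~\ref{thm:sub}.}
(i) In view of \eqref{eq:submean}, it remains to find the limit law of the age under $\mu_{t_n}$, given the size $k=n+j$. Put $z=kB_\theta e^{-(\theta-\alpha)s}$. By \eqref{eq:mean} and \eqref{eq:rho}, the density of $z$ is proportional to
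\[
z^{\theta/(\theta-\alpha)-1}\,W_\theta(s)^{-2}\,(1-\rho(s))^{k-1},\qquad kB_\theta e^{-(\theta-\alpha)t_n}<z<kB_\theta.
\]
Since $k\asymp t_n$, this interval tends to $(0,\infty)$. For fixed $z$, $W_\theta(s)$ tends to $\theta/\psi(\theta)$ and $(1-\rho(s))^{k-1}$ tends to $e^{-z}$. Moreover $W_\theta\ge1$, and $\rho(s)\ge ce^{-(\theta-\alpha)s}$ gives $(1-\rho(s))^{k-1}\le e^{-cz}$. Dominated convergence yields the Gamma law.

(ii) The function $r\mapsto W(t)e^{-\theta r}/W_\theta(r)$ decreases strictly from $W(t)>1$ to $q(t)<1$, so $r_t$ is well defined. Since $W_\theta\le W$, we have $r_t\to\infty$. Since $W(t)/W(r_t)=1/q(r_t)\to\infty$, we also have $t-r_t\to\infty$.

By \eqref{eq:mean}, the variable $x=\theta(s-r_t)$ has mean density $e^{-x}W_\theta(r_t)/W_\theta(s)$. Given $x$, the size is geometric with mean $W_\theta(s)$. Now $W_\theta'/W_\theta=\beta q$ tends to $0$ uniformly on $[r_t/2,t]$. So $W_\theta(r_t)/W_\theta(s)$ tends to $1$ for fixed $x$, and is bounded on each half-line $[x_0,\infty)$.

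Finally, consider $W_\theta(r_t)=1+\int_0^{r_t}e^{-\theta s}W'(s)\,ds$. It tends to $\theta/\psi(\theta)$ when the limiting rate $\theta$ exceeds $\alpha$, and to infinity when it equals $\alpha$. The result follows by dominated convergence.\hfill$\Box$

\subsection{Frequent haplotypes in the critical window}

\paragraph{Proof of Theorem~\ref{thm:crit}.}
Write $d=d_t$ and $\sigma=\sigma_t$. Since $t\le s_t(1+e^{|\lambda|s_t})$, we have $s_t\to\infty$. Hence
\begin{equation}\label{eq:scales}
\sigma^2\asymp\min(s_t,1/|\lambda|)\to\infty,\qquad c\,\sigma^2\le d=g(s_t)\le e^{o(s_t)}.
\end{equation}

We first approximate the scale function. Let
\[
\ell(s)=-\log\Big(1-\frac1{W_\theta(s)}\Big),\qquad
\overline W(s)=\frac{\alpha}{\psi'(\alpha)}\int_0^se^{\lambda v}dv=\frac{\alpha}{\psi'(\alpha)}\,e^{\lambda s}g(s).
\]
By \eqref{eq:W}, $W_\theta'(s)=\overline W{}'(s)(1+O(e^{-\gamma s}))$. So $W_\theta=\overline W+O(1)$ uniformly, as soon as $|\lambda|\le\gamma/2$. For $s\ge s_t/4$ we have $\overline W(s)\ge c\sigma^2$. Therefore, uniformly for such $s$,
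\begin{equation}\label{eq:ell}
W_\theta=\overline W\,(1+O(\sigma^{-2})),\qquad
\ell=\frac{1+O(\sigma^{-2})}{\overline W},\qquad
-\ell'=\frac{W_\theta'}{W_\theta(W_\theta-1)}=\frac{\overline W{}'}{\overline W{}^2}\,(1+O(\sigma^{-2})).
\end{equation}
In particular $\ell_t\to0$.

Fix $x\in\RR$, and let $K=\lceil(c_t+x)/\ell_t\rceil-1$. Then $K\ell_t=c_t+x+o(1)$. Setting $\eta=\sigma^{-2}\log\sigma$, we deduce from \eqref{eq:scales} and \eqref{eq:ell} that
\begin{equation}\label{eq:K}
K=\alpha\,d\,\overline W(s_t)\,(1+O(\eta)).
\end{equation}
By \eqref{eq:mean}, the mutant families with $\ell_tX-c_t\ge x$ have mean age density
\[
h(s)=\theta\,W(t)\,e^{-\theta s}\,W_\theta(s)^{-1}e^{-K\ell(s)},\qquad0<s<t.
\]
We must show that $\sigma h(s_t+\sigma z)$ converges in $L^1(dz)$ to $e^{-x}e^{-z^2/2}/\sqrt{2\pi}$.

\medskip\noindent\emph{Ages larger than $s_t/4$.}
Let $R(s)=-\alpha(s-s_t)-K(\ell(s)-\ell_t)$. By \eqref{eq:W}, \eqref{eq:ell} and the definition of $c_t$, uniformly on $[s_t/4,t)$,
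\begin{equation}\label{eq:h}
\sigma h(s)=(1+o(1))\,\frac{e^{-x}}{\sqrt{2\pi}}\,\frac{d}{g(s)}\,e^{R(s)}.
\end{equation}
On this range, $0\le g'/g=\lambda/(e^{\lambda s}-1)\le1/s+|\lambda|\le C/\sigma^2$. Hence $d/g(s_t+\sigma z)=e^{O(|z|/\sigma)}$.

Next, $\overline W{}'/\overline W=1/g$, and $\overline W{}'/\overline W{}^2$ is proportional to $\sinh^{-2}(\lambda s/2)$. So \eqref{eq:ell} and \eqref{eq:K} give
\begin{equation}\label{eq:chi}
-K\ell'(s)=\alpha\,\chi(s)\,(1+O(\eta)),\qquad\text{where }\chi(s)=\frac{\sinh^2(\lambda s_t/2)}{\sinh^2(\lambda s/2)}.
\end{equation}
The function $\chi$ is decreasing, and $-(\log\chi)'=\lambda\coth(\lambda s/2)$ equals $1/(\alpha\sigma^2)$ at $s_t$. The logarithmic derivative of $\lambda\coth(\lambda s/2)$ is at most $1/s$ in absolute value, and $\sigma/s_t\to0$. Thus, locally uniformly in $z$,
\[
\chi(s_t+\sigma z)=1-\frac{z+o(1)}{\alpha\sigma}.
\]
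Now $R'=\alpha(\chi\,(1+O(\eta))-1)$ and $\sigma\eta\to0$. We conclude that $R(s_t+\sigma z)\to-z^2/2$, locally uniformly.

Since $\chi$ is monotone, for large $t$ we also have $R'\le-1/(2\sigma)$ on $[s_t+\sigma,t)$, and $R'\ge1/(2\sigma)$ on $[s_t/4,s_t-\sigma]$. So \eqref{eq:h} is bounded by $Ce^{-|z|/4}$. By \eqref{eq:scales}, the range of $z$ tends to $\RR$. Dominated convergence gives the required limit on this range.

\medskip\noindent\emph{Ages smaller than $s_t/4$.}
For $s\le s_t$ we have $\chi(s)\ge(s_t/s)^2$. Integrating \eqref{eq:chi} over $[s_t/4,s_t]$ gives
\[
K\big(\ell(s_t/4)-\ell_t\big)\ge(3-o(1))\,\alpha s_t.
\]
Since $\ell$ is decreasing and $W_\theta\ge1$, it follows from \eqref{eq:scales} that
\[
\int_0^{s_t/4}h(s)\,ds\le W(t)\,e^{-K\ell(s_t/4)}\le C\,\frac d\sigma\,e^{\alpha s_t}e^{-(3-o(1))\alpha s_t}\longrightarrow0.
\]

This proves the convergence of the point measures. The limit has no point in $(x,\infty)\times\RR$ with probability $1/(1+e^{-x})$, which gives the logistic law. The equivalent of $X_t^{(1)}$ follows from \eqref{eq:K} and $\overline W(s_t)=\alpha\,d\,e^{\lambda s_t}/\psi'(\alpha)$.\hfill$\Box$

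\appendix

\section{Proof of Lemma~\ref{lem:tech}}

Write $w_s=W_\theta(s)$, $u_s=1-1/w_s$ and $M(s)=m(s)/W(s)$. Take $f\equiv1$ in the proof of Theorem~\ref{thm:ode}, so that
\[
U(s,z)=\EE_sz^{Z_0(s)},\qquad U_1(s)=\frac{e^{-\theta s}W(s)}{w_s^2},\qquad U_2(s)=u_s.
\]
Let $T(s,z)=\EE_s[z^{Z_0(s)}\xi_s]$. Conditioning on the first event on the root lineage gives
\[
\partial_sT=\big(\beta(2U-1)-\theta\big)T+\theta(a+m),\qquad T(0,z)=0.
\]
The homogeneous equation is solved by $\partial_zU=U_1/(1-u_sz)^2$. Hence
\[
T(s,z)=U_1(s)\int_0^s\frac{\theta(a(r)+m(r))}{U_1(r)}\Big(\frac{1-u_rz}{1-u_sz}\Big)^2dr.
\]
For $k\ge1$, the coefficient of $z^k$ in the squared fraction is
\[
u_s^{k-1}\Big[2(u_s-u_r)+(k-1)\frac{(u_s-u_r)^2}{u_s}\Big].
\]
Also $M'=\theta a/W$, so that
\[
\frac{\theta(a(r)+m(r))}{U_1(r)}=w_r^2\,\frac{d}{dr}\big(e^{\theta r}M(r)\big).
\]
Dividing the coefficient of $z^k$ in $T$ by $\PP_s(Z_0(s)=k)=U_1(s)u_s^{k-1}$, we get
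\[
\EE_s[\xi_s\mid Z_0(s)=k]=\int_0^s\Psi(w_r)\,\frac{d}{dr}\big(e^{\theta r}M(r)\big)\,dr,
\]
where
\[
\Psi(w)=2w\Big(1-\frac w{w_s}\Big)+\frac{k-1}{u_s}\Big(1-\frac w{w_s}\Big)^2.
\]
We integrate by parts. The boundary terms vanish because $M(0)=0$ and $\Psi(w_s)=0$. Since $e^{\theta r}W_\theta'(r)=W'(r)$, the result is
\[
\EE_s[\xi_s\mid Z_0(s)=k]=-\int_0^s\Psi'(w_r)\,M(r)W'(r)\,dr.
\]
For $1\le w\le w_s$,
\[
-\Psi'(w)=\frac{4w}{w_s}-2+\frac{2(k-1)}{w_s}\,\frac{w_s-w}{w_s-1}\le2+\frac{2(k-1)}{w_s}.
\]
As $MW'=\beta m$, this proves the first inequality. The second holds because $M$ is nondecreasing, so that $\int_0^sMW'\le M(s)W(s)=m(s)$.\hfill$\Box$

\end{document}
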